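\documentclass[fleqn,oneside]{article}
\usepackage{indentfirst,fullpage}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\CC{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\B{\mathcal{B}}
\def\HH{H\!H}
\def\Co{\mathrm{Co}}
\def\sgn{\mathrm{sgn}}
\def\reg{\mathrm{reg}}
\let\ot\otimes
\let\wt\widetilde
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}

\title{Hochschild homology and cohomology of finite $W$-algebras\\ at all central characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Several classes of algebras whose Hochschild (co)homology has been studied separately belong to one family. The classical generalized Weyl algebras of degree at least two, the maximal primitive quotients of an enveloping algebra $U(\g)$, and the noncommutative Kleinian singularities of \cite{CBH} are all central quotients $A_\lambda$ of finite $W$-algebras. Such a quotient depends on a semisimple Lie algebra $\g$, a nilpotent element $e$ and a central character $\lambda$.

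Farinati, Solotar and Su\'arez-\'Alvarez \cite{FSS} computed $\HH_*$ and $\HH^*$ for the classical generalized Weyl algebras. This is the case where $\g=\mathfrak{sl}_n$, $e$ is subregular and $\lambda$ is arbitrary. Soergel \cite{So} computed the ring $\HH^*$ for $e=0$ and regular $\lambda$. For arbitrary $e$, Etingof and Schedler \cite{ES} determined $\HH_0$ for all $\lambda$ and $\HH_*$ for generic $\lambda$, and they quote \cite{FSS} to show that the answer changes at singular $\lambda$. We know of no complete computation at singular $\lambda$ beyond the case treated in \cite{FSS}.

Our purpose is to compute $\HH_*(A_\lambda)$ and $\HH^*(A_\lambda)$ for every $\g$, $e$ and $\lambda$. The answer is the cohomology of an explicit complex, finite dimensional in each degree, built from the stabilizer of $\lambda$ in the Weyl group and from the cohomology of the Springer fibre of $e$.

In two cases we obtain closed formulas. The tables of \cite{FSS} extend to all filtered quantizations of all Kleinian singularities, including types $D$ and $E$. Soergel's theorem extends, with its ring structure, to all singular characters. For general $e$ we determine the vector spaces, but we do not give an explicit description of the cup product.

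\medskip

The plan of the paper is the following.

Section \ref{sect:W} fixes the notation and contains the statements of the two main theorems.

In section \ref{sect:res} we replace $A_\lambda$ by a Koszul resolution and reduce the problem to Poisson (co)homology. The tools are the formality theorems of Kontsevich and Shoikhet, applied to a graded space as in \cite{CF}, and Losev's decomposition theorem. A different link between $W$-algebras and Kontsevich's quantization appears in \cite{BP}.

Section \ref{sect:poisson} computes the Poisson complex on the Grothendieck resolution of the Slodowy slice and then descends along the Weyl group. The descent is modelled on Solomon's theorem on invariant differential forms. In \cite{ES} a similar role is played by a theorem of Hotta and Kashiwara.

Section \ref{sect:apps} deals with duality, primitive quotients of $U(\g)$, Kleinian singularities and subalgebras of invariants.

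The ground field is $\CC$. Complexes are graded cohomologically, and ``dg'' means differential graded.

\section{Finite $W$-algebras}\label{sect:W}

Let $G$ be a simply connected semisimple group of rank $r$, with Lie algebra $\g$, maximal torus and Borel subgroup $T\subset B$, Cartan subalgebra $\h$ and Weyl group $W$. We identify $\g$ with $\g^*$ by the Killing form.

Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$; the value $e=0$ is allowed. The Slodowy slice $S=e+\g^f$ is transversal to the adjoint orbits and inherits a Poisson bivector $\pi$. The Kazhdan action of $\CC^\times$ contracts $S$ to $e$. It defines a positive grading on $\CC[S]$, called \emph{weight}, for which $\pi$ has weight $-2$. The finite $W$-algebra $A=U(\g,e)$ is a filtered algebra with associated graded $\CC[S]$; see \cite{Pr,GG}.

The centre of $U(\g)$ embeds in the centre of $A$. We identify it with
\[
Z=\CC[\h^*]^W=\CC[p_1,\dots,p_r],\qquad p_i\text{ homogeneous},
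\]
by the Harish-Chandra isomorphism, shifted so that $W$ acts linearly. We also regard the $p_i$ as invariant functions on $\g$. Their restrictions to $S$ are Casimirs and form a regular sequence. For $\lambda\in\h^*$ let $\CC_\lambda$ be the corresponding one-dimensional $Z$-module, and put $A_\lambda=A\ot_Z\CC_\lambda$.

\medskip
\noindent\textbf{Examples:}
\begin{enumerate}
\item For $e=0$, $A_\lambda$ is the maximal primitive quotient $U_\lambda$ of $U(\g)$.
\item For $\g=\mathfrak{sl}_n$ and $e$ subregular, $A_\lambda$ is the generalized Weyl algebra $A(\CC[h],a,\sigma)$ of \cite{FSS}, where $\sigma(h)=h-1$ and the $n$ roots of $a$ are the coordinates of $\lambda$, up to a common shift \cite[\S7]{Pr}.
\item Let $\g$ be simple of type $A$, $D$ or $E$ and let $e$ be subregular. Every filtered quantization of the Kleinian singularity of the same type is isomorphic to some $A_\lambda$ \cite[Theorem 1.2]{ACET}.
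\end{enumerate}

Let $\B_e$ be the variety of Borel subalgebras containing $e$, and let $m=\dim\B_e$. Then $N:=\dim S=2m+r$. The cohomology $H=H^*(\B_e,\CC)$ is concentrated in even degrees and carries the Springer representation of $W$, normalized so that $H^0$ is trivial. Chern classes of line bundles on $G/B$ give a map $c:\h^*\to H^2$, and the resulting action of $\Sym\h^*$ on $H$ is $W$-equivariant.

Let $W_\lambda$ be the stabilizer of $\lambda$. Let $V\subset\h^*$ be the span of the roots orthogonal to $\lambda$, and put $d=\dim V$. Thus $\lambda$ is regular exactly when $d=0$. Choose homogeneous generators $\varphi_1,\dots,\varphi_d$ of $\CC[V]^{W_\lambda}$ and let $\Co=\CC[V]/(\varphi_1,\dots,\varphi_d)$, which is the regular representation of $W_\lambda$. Define
\[
X_\lambda=(\Co\ot\Lambda V\ot H)^{\sgn},
\]
the isotypic component of the sign character of $W_\lambda$. We grade it by putting $\Co$ in degree $0$ and $V$ in degree $1$. Its dimension is $2^d\dim H$. It carries anticommuting differentials $D_0,\dots,D_d$, the restrictions of the $(\Co\ot H)$-linear odd derivations such that
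\[
D_0v=c(v),\qquad D_iv=-\partial_v\varphi_i\qquad(v\in V,\ 1\le i\le d).
\]

\begin{teo}\label{thm:hom}
Let $u_1,\dots,u_d$ be variables of degree $-2$. For all $\g$, $e$, $\lambda$ and $n$,
\[
\HH_n(A_\lambda)\cong H^{2m+d-n}\Bigl(X_\lambda[u_1,\dots,u_d],\ D_0+\sum_iD_i\frac{\partial}{\partial u_i}\Bigr).
\]
\end{teo}

\begin{teo}\label{thm:coho}
Let $t_1,\dots,t_d$ be variables of degree $2$. For all $\g$, $e$, $\lambda$ and $n$,
\[
\HH^n(A_\lambda)\cong H^n\Bigl(X_\lambda[t_1,\dots,t_d],\ D_0+\sum_it_iD_i\Bigr).
\]
\end{teo}

\begin{remark}
For every regular $\lambda$ the theorems give $\HH^n(A_\lambda)\cong H^n(\B_e)\cong\HH_{2m-n}(A_\lambda)$. For any $\lambda$, the top degree of the first complex is $(\Co\ot\Lambda^dV\ot H^{2m})^\sgn$ and contains no nonzero boundaries. So $\HH_0(A_\lambda)\cong H^{2m}(\B_e)$, as in \cite{ES}.
\end{remark}

\section{A resolution for $A_\lambda$ and reduction to Poisson (co)homology}\label{sect:res}

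In \cite{FSS} a generalized Weyl algebra is resolved by viewing it as a hypersurface in a smooth algebra. Here $A_\lambda$ is a complete intersection in $A$. The classical object attached to this situation is the commutative dg algebra
\[
K=\Bigl(\Gamma(S,\Lambda T_S)[t_1,\dots,t_r],\ [\pi,-]+\sum_it_i\,\iota_{dp_i}\Bigr)
\]
over $Z[t]=Z[t_1,\dots,t_r]$, with $\deg t_i=2$. We write $\CC_\lambda[u]$ for the $Z[t]$-module $\CC_\lambda[u_1,\dots,u_r]$, where $\deg u_i=-2$ and $t_i$ acts as $\partial/\partial u_i$.

\begin{prop}\label{prop:red}
There are isomorphisms
\[
\HH^*(A_\lambda)\cong H^*(K\ot_Z^L\CC_\lambda),\qquad
\HH_n(A_\lambda)\cong H^{N-n}(K\ot^L_{Z[t]}\CC_\lambda[u]),
\]
and the first one is an isomorphism of graded algebras.
\end{prop}

We use formality in the following form. Let $R$ be a finitely generated free graded commutative algebra. There is an $L_\infty$-morphism $\mathcal U$ from polyvector fields on $R$ to Hochschild cochains \cite{K}, and a morphism of $L_\infty$-modules from Hochschild chains to differential forms \cite{Sh}. Both are given by sums over graphs and commute with affine changes of coordinates. Their leading components are the Hochschild--Kostant--Rosenberg (HKR) quasi-isomorphisms. For the graded versions see \cite[Appendix]{CF} and \cite[Appendix B]{LSX}.

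A Maurer--Cartan element $\gamma$ twists both morphisms, provided the series converge. The twisted map on cochains preserves cup products up to a homotopy \cite[\S8]{K}, \cite[\S4]{CR}. This last statement is an identity between graph sums valid in all dimensions, so it also holds, with Koszul signs, in the graded case.

\subsection{The star product on the slice}

For a Poisson bivector $\rho$ on an affine space, let $\star$ be the product given by $\mathcal U(\hbar^2\rho)$, normalized so that its commutator is $\hbar^2\{\,,\}+\cdots$. For a Casimir $p$, the element
\[
I(p)=\sum_{n\geq0}\frac{\hbar^{2n}}{n!}\,\mathcal U_{n+1}(\rho,\dots,\rho,p)
\]
is central. For $\rho=\pi$ these sums are finite on polynomials, for reasons of weight, and we may put $\hbar=1$.

\begin{lem}\label{lem:star}
There is an algebra isomorphism $A\cong(\CC[S],\star)$ which sends each $p\in Z$ to $I(p)$.
\end{lem}

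\begin{proof}
Let $U_\hbar$ be the enveloping algebra with relations $xy-yx=\hbar^2[x,y]$, with its Kazhdan grading and $\hbar$ of weight $1$. Let $\widehat U_\hbar$ be its completion at the point $(e,\hbar=0)$, with maximal ideal $\mathfrak m$. The form $\omega=\langle e,[-,-]\rangle$ is symplectic on $E=[\g,f]$. We use the following result of Losev \cite[\S2]{Lo}. Suppose that $\iota:E\to\mathfrak m$ is linear and $\CC^\times$-equivariant, and that
\[
\iota(v)\equiv v-\langle e,v\rangle\mod\mathfrak m^2+(\hbar),\qquad[\iota(v),\iota(w)]=\hbar^2\omega(v,w).
\]
Then the $\CC^\times$-finite part of the centralizer of $\iota(E)$ is isomorphic to the Rees algebra of $A$, compatibly with the maps from the centre of $U_\hbar$.

By \cite[\S8.3]{K}, the star product of the linear Poisson structure $\pi_\g$ gives $U_\hbar$, and $I$ is the Duflo isomorphism. On $Z$ the latter is inverse to the Harish-Chandra isomorphism.

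The equivariant Darboux--Weinstein theorem gives a formal $\CC^\times$-equivariant change of coordinates at $e$, tangent to the identity, which turns $\pi_\g$ into $\pi_E+\pi$ with $\pi_E$ constant. It turns an invariant function $p$ into $1\ot p|_S$. This change of coordinates is the exponential of a vector field $\xi$ vanishing to second order.

Let $s$ be a parameter of degree $2$ with $s^2=0$. The Maurer--Cartan elements $\hbar^2\pi_\g+sp$ and $\hbar^2(\pi_E+\pi)+sp|_S$ are then gauge equivalent. Give the coordinates at $e$ and the parameter $s$ order $1$, and give $\hbar^2$ order $3$. Both elements and $\xi$ have positive order, so all series converge and $\mathcal U$ preserves the gauge equivalence. We obtain an equivariant isomorphism between the two completed star products. It is congruent to $\exp\xi$ modulo $\hbar^2$, and it matches the two elements $I(p)$. It does not depend on $p$, since there are no gauge parameters of the form $s(\cdots)$, for reasons of degree.

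Finally, consider a graph for $\pi_E+\pi$. It contributes only if no edge joins a vertex labelled $\pi_E$ to a vertex labelled $\pi$. Its integral then factors, so the star product is the tensor product of the Moyal product and $\star$. In a graph for $I(p|_S)$, an edge leaving a vertex $\pi_E$ has nothing on which to act, so $I(p|_S)$ is computed on $S$.

The linear functions in the Moyal factor therefore provide a map $\iota$ as above. Its centralizer is the completion of $(\CC[S][\hbar],\star)$, whose $\CC^\times$-finite part is $\CC[S][\hbar]$. Put $\hbar=1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:red}}

Let $R=\CC[S]\ot\Lambda(\epsilon_1,\dots,\epsilon_r)$ with $\deg\epsilon_i=-1$, and consider the Maurer--Cartan element
\[
\gamma=\pi+\delta,\qquad\delta=\sum_i(p_i-p_i(\lambda))\frac{\partial}{\partial\epsilon_i}.
\]
Give $\epsilon_i$ the weight of $p_i$ plus $2$. All components of $\gamma$ then have weight at most $-2$.

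\paragraph{The deformed algebra.}
A graph in $\mathcal U(\gamma)$ with $k$ vertices labelled $\delta$ gives an operation with $2-k$ arguments. The coefficients of $\gamma$ do not involve the $\epsilon_i$, so the edge leaving a vertex $\delta$ must end at an argument. Hence the terms with $k=2$ vanish. Those with $k=0$ give the $\Lambda(\epsilon)$-linear extension of $\star$.

The terms with $k=1$ give an operator $\sum_i\Theta_i\,\partial/\partial\epsilon_i$, where $\Theta_i$ acts on $\CC[S]$. By the Maurer--Cartan equation this operator is a derivation. Applying it to $\epsilon_i\star a$ shows that $\Theta_i(a)=\Theta_i(1)\star a$. In a graph contributing to $\Theta_i(1)$, the only edge ending at the argument is the one leaving $\delta$. Integrating its angle form over the position of the argument gives the factor $1$, and what remains is a graph for $I$. So $\Theta_i(1)=I(p_i)-p_i(\lambda)$.

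By Lemma \ref{lem:star}, the deformed dg algebra $R_\gamma$ is the Koszul complex of the central elements $p_i-p_i(\lambda)$ of $A$. Their symbols form a regular sequence, so $R_\gamma\to A_\lambda$ is a quasi-isomorphism. The two dg algebras thus have the same Hochschild homology and the same Hochschild cohomology ring.

\paragraph{Convergence.}
Filter polyvector fields, forms and chains by weight. In each degree these filtrations are bounded below. Among the cochains, keep those which raise weight by a bounded amount. They form a complex which is complete for the weight filtration.

This complex computes $\HH^*(R_\gamma)$. Indeed, the Koszul bimodule resolution of $R$ lifts to a filtered resolution of $R_\gamma$ with finitely many generators in each degree. The bar resolution is filtered homotopy equivalent to it, and on it every homomorphism of a given degree is bounded.

Since $\gamma$ has negative weight, the twisted formality maps converge and are filtered. Their associated graded maps are the HKR maps, so they are quasi-isomorphisms.

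\paragraph{The twisted complexes.}
Put $t_i=\partial/\partial\epsilon_i$. The polyvector fields on $R$, with differential $[\gamma,-]$, form the Koszul complex of the elements $p_i-p_i(\lambda)$ on $K$, up to the sign of the $t_i$. This proves the first isomorphism.

For the second, note that $S$ has a volume form invariant under Hamiltonian vector fields. On the set of regular elements of $S$ the symplectic leaves are the fibres of $(p_1,\dots,p_r)$, so the product of the Liouville form with $dp_1\wedge\dots\wedge dp_r$ is such a form. The complement has codimension at least two, so it extends to a volume form on $S$. Contraction with it, after adjusting signs, gives
\begin{equation}\label{eq:forms}
K\cong\Bigl(\Omega^{N-*}(S)[t],\ \partial+\sum_it_i\,dp_i\wedge\Bigr),
\end{equation}
where $\partial=[\iota_\pi,d]$ is the Poisson boundary operator.

Now put $u_i=d\epsilon_i$. The forms on $R$ are $\Omega(S)\ot\Lambda(\epsilon)[u]$. The Lie derivative along $\gamma$ is, up to signs, $\partial+\delta+\sum_idp_i\wedge\partial/\partial u_i$. By \eqref{eq:forms} this complex computes $K\ot^L_{Z[t]}\CC_\lambda[u]$, with homological degree $n$ corresponding to degree $N-n$. \qed

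\section{The Poisson complex and proof of the main theorems}\label{sect:poisson}

Put $O=\CC[\h^*]$ and $P=\Sym\h^*$, the generators of $P$ having degree $2$. Then $H$ is a $P$-module through $c$, and $O[t]$ is a $P$-algebra through $v\mapsto\sum_it_i\partial_vp_i$. The derived tensor product $O[t]\ot^L_PH$ is computed by the Koszul complex
\[
L=(O\ot\Lambda\h^*\ot H)[t],\qquad Dv=c(v)-\sum_it_i\partial_vp_i.
\]
The group $W$ acts diagonally on $L$, fixing the $t_i$.

\begin{teo}\label{thm:K}
In the derived category of dg $Z[t]$-modules,
\[
K\simeq L^\sgn\simeq M:=(O[t]\ot_PH)^\sgn.
\]
In particular $H^*(K)\cong M$ is concentrated in even degrees.
\end{teo}

We start with the second isomorphism. Write $\h^*=V\oplus(\h^*)^{W_\lambda}$, and let $\varphi_{d+1},\dots,\varphi_r$ be affine coordinates on the second summand vanishing at $\lambda$. The map $\h^*/W_\lambda\to\h^*/W$ is \'etale at $\lambda$. Hence the local ring of $O\ot_Z\CC_\lambda$ at $\lambda$ is $\Co$, and in this ring
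\begin{equation}\label{eq:etale}
\partial_vp_i=\sum_{k=1}^ra_{ik}\,\partial_v\varphi_k\qquad(v\in\h^*)
\end{equation}
for a constant invertible matrix $(a_{ik})$. In particular, the linear map $v\mapsto\sum_it_i\partial_vp_i(\lambda)$ has kernel $V$.

The points $\lambda$ with a given value of $d$ form a set of dimension $r-d$. So the image of $\h^*$ in $O[t]$ has a zero set of dimension $r$, and a basis of $\h^*$ maps to a regular sequence. Filtering $H$ by degree, we see that $L$ has no homology in positive exterior degree. This proves that $L^\sgn\simeq M$.

\subsection{The complex on the Grothendieck resolution}

Let $B'$ be the unipotent radical of $B$, and let $Y$ be the preimage of $S$ under the moment map $T^*(G/B')\to\g$. The slice meets every orbit transversally and in a symplectic subvariety \cite{GG}. Therefore $Y$ is smooth and symplectic, of dimension $N+r$, and $Y\to S$ is a Poisson map.

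The torus $T$ acts freely on $Y$, with moment map $q:Y\to\h^*$. The quotient is the Grothendieck resolution
\[
\wt S=\{(x,\mathfrak b):x\in S\cap\mathfrak b\}.
\]
It is a smooth Poisson variety of dimension $N$. The map $q:\wt S\to\h^*$ is smooth, the projection $\mu:\wt S\to S$ is projective and Poisson, and $p_i\circ\mu=p_i\circ q$. The Kazhdan action lifts to $Y$ and $\wt S$, and $q$ has weight $2$. The inclusions $\B_e\subset\wt S_0\subset\wt S$, where $\wt S_0=q^{-1}(0)$, induce isomorphisms in cohomology.

Fix a finite $\CC^\times$-stable affine open cover of $\wt S$. Let $\wt K$ be the \v Cech complex of $(\Omega^{N-*}_{\wt S}[t],\partial+\sum_it_i\,dp_i\wedge)$. By \eqref{eq:forms}, pull-back of forms is a map of dg $Z[t]$-modules $\mu^*:K\to\wt K$.

Let $x_1,\dots,x_r$ be a basis of $\h$, regarded both as coordinates on $\h^*$ and as vector fields on $Y$. Let $\tau_1,\dots,\tau_r\in P$ be the dual basis. Denote by $\mathcal E^a$ the sheaf on $\wt S$ of $T$-invariant relative $a$-forms on $Y/\h^*$.

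Up to signs, the symplectic star operator of $Y$ exchanges $\partial$ with $d$ \cite{Br}, and $dx_j\wedge$ with $\iota_{x_j}$. Forms on $\wt S$ are the invariant forms on $Y$ killed by all $\iota_{x_j}$. Their stars are thus the invariant forms divisible by $dx_1\wedge\dots\wedge dx_r$. Dividing, we get isomorphisms
\begin{equation}\label{eq:star}
\Omega^{N-a}_{\wt S}\cong\mathcal E^a
\end{equation}
which, after adjusting signs, turn $\partial$ into $d$ and $dx_j\wedge$ into $\iota_{x_j}$.

Let $Q$ be the \v Cech complex of the Cartan complex $(\mathcal E^*\ot P,\ d+\sum_j\tau_j\iota_{x_j})$. It is graded by weight, with $\tau_j$ of weight $0$. By \eqref{eq:star},
\begin{equation}\label{eq:base}
\wt K\cong Q\ot_{O\ot P}O[t].
\end{equation}
This is also the derived tensor product, since $Q$ is flat as a graded module over $O\ot P$, a ring of finite global dimension.

Locally on $\wt S$, the operator $\sum_j\tau_j\iota_{x_j}$ is a Koszul differential, with cohomology $\Omega^*_{\wt S/\h^*}$. Hence $H^*(Q)=H^*_{dR}(\wt S/\h^*)$. We also put
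\[
F=H^*(\wt K/t\wt K)=H^*(Q\ot_P\CC)=H^*_{dR}(Y/\h^*)^T.
\]

\begin{lem}\label{lem:flat}
Each of the $O$-modules $H^*(Q)$ and $F$ is freely generated by its part of weight zero, which is the space of flat sections of the Gauss--Manin connection. For $H^*(Q)$ this part is isomorphic to $H$ as a $P$-module.
\end{lem}

\begin{proof}
Both modules are computed from the cohomology of coherent sheaves on $\wt S$, which is projective over $S$. So their weights are bounded below. The operators $\nabla_{\partial/\partial x_j}$ lower weight by $2$ and are therefore locally nilpotent. A module over the Weyl algebra with this property is the tensor product of $O$ with its space of flat vectors.

By freeness and base change, this space is the de Rham cohomology of the fibre over $0$. The connected group $\CC^\times$ acts trivially on it, so it is the part of weight zero. For $Q$ it is $H^*(\wt S_0)=H$. By Chern--Weil theory, $\tau_j$ acts as a Chern class of the torsor $Y\to\wt S$, which is pulled back from $G/B'\to G/B$. This class is $c(\tau_j)$ up to a fixed nonzero constant, which we absorb by rescaling the $t_i$.
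\end{proof}

\begin{lem}\label{lem:diag}
The weight zero part of $H^j(\wt S,\Omega^i_{\wt S/\h^*})$ vanishes for $i\neq j$.
\end{lem}

\begin{proof}
We use a standard localization argument; compare \cite[\S2]{Te}. Every point of $\wt S$ has a limit under the contracting action. So $\wt S$ is the union of the attracting sets of the components $C$ of the fixed locus. These sets can be ordered so that each is closed in the complement of the previous ones. It suffices to prove the statement for cohomology with supports in each of them.

Let $\mathcal N^+$ and $\mathcal N^-$ be the parts of positive and negative weight of the conormal bundle of $C$. The attracting set is an affine bundle over $C$, of codimension $n=\operatorname{rk}\mathcal N^-$. Filtering by the order of the pole and by the order of vanishing along $C$, we find that the cohomology with supports is built from subquotients of
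\[
H^{j-n}\bigl(C,\ \Omega^i_{\wt S/\h^*}|_C\ot\det(\mathcal N^-)^\vee\ot\Sym\mathcal N^+\ot\Sym(\mathcal N^-)^\vee\bigr).
\]
The $dx_j$ have positive weight. So $\Omega^1_{\wt S/\h^*}|_C$ is the direct sum of $\Omega^1_C$, $\mathcal N^-$ and a bundle of positive weights. It follows that the displayed sheaf has non-negative weights, and that its part of weight zero is $\Omega_C^{i-n}$.

Now $C$ is a component of $\B_e^{\CC^\times}$. It is smooth and projective, and its cohomology is spanned by algebraic classes \cite[Theorem 3.9]{DLP}. Hence $H^{j-n}(C,\Omega_C^{i-n})=0$ for $i\neq j$.
\end{proof}

\begin{lem}\label{lem:formal}
We have $Q\simeq O\ot H$ as dg $(O\ot P)$-modules. Consequently $\wt K\simeq L$.
\end{lem}

\begin{proof}
Let $Q_0$ be the weight zero part of $Q$. By Lemma \ref{lem:flat}, $O\ot Q_0\to Q$ is a quasi-isomorphism. It remains to show that $Q_0$ is formal over $P$.

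Give bidegree $(a+k,b+k)$ to a \v Cech $b$-cochain of $a$-forms multiplied by a monomial of degree $k$ in the $\tau_j$. Then $d$ has bidegree $(1,0)$, the rest of the differential has bidegree $(0,1)$, and $\tau_j$ has bidegree $(1,1)$. The vertical cohomology in bidegree $(i,j)$ is the space in Lemma \ref{lem:diag}, so it is concentrated on the diagonal.

Let $Q_0'$ consist of the components with $j<i$ together with the vertical cycles with $j=i$. It is a dg $P$-submodule. Both the inclusion $Q_0'\to Q_0$ and the projection of $Q_0'$ onto the diagonal vertical cohomology are $P$-linear quasi-isomorphisms. So $Q_0\simeq H$, and the last assertion follows from \eqref{eq:base}.
\end{proof}

\subsection{Descent along the Weyl group}

Let $\Delta\in Z$ be the discriminant, and let the subscript $\reg$ denote the locus $\Delta\neq0$. The map $\wt S_\reg\to S_\reg$ is a Galois cover with group $W$. Moreover,
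\[
Y_\reg=\{(g,x)\in G\times\h^*_\reg:\Ad(g)x\in S\},
\]
with the symplectic form restricted from $T^*G$. The normalizer of $T$ acts on it symplectically, lifting the deck transformations. So $W$ acts on the Cartan complex over $\h^*_\reg$, and hence on $H^*(Q)[\Delta^{-1}]$ and $F[\Delta^{-1}]$.

These actions preserve flat sections. By Lemma \ref{lem:flat} they preserve $H^*(Q)$ and $F$. We call them the \emph{geometric} actions. On $H=H^*(\wt S)$ the geometric action is the Springer action, because the latter is defined by extending the action of the deck transformations from $S_\reg$ to $R\mu_*\CC$.

\begin{lem}\label{lem:trace}
The map $\mu^*:H^*(K/tK)\to F$ is injective, and its image is the sign component $F^\sgn$ of the geometric action.
\end{lem}

\begin{proof}
We first show that $\mu^*$ is a split injection of $Z$-modules. On a complex Poisson manifold, the complex of holomorphic forms with differential $\partial$ is resolved by currents, with differential $[\iota_\pi,d']+d''$. Since $\mu$ is Poisson, pull-back of smooth forms commutes with $\iota_\pi$, $d'$ and $d''$. Since $\mu$ is proper, the transposed map $\mu_*$ on currents is defined, and it commutes with these operators as well. It is $Z$-linear, and $\mu_*\mu^*\alpha=|W|\alpha$ for every holomorphic form $\alpha$.

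As $S$ is Stein, we obtain a $Z$-linear map from $F$ to the cohomology of the global holomorphic forms on $S$. For a class in $F$ which is homogeneous for the weight of forms on $\wt S$, keep only the Taylor component of its image which has the same weight. This defines a $Z$-linear map $F\to H^*(K/tK)$, whose composite with $\mu^*$ is multiplication by $|W|$.

After inverting $\Delta$, the image of $\mu^*$ consists of the classes of forms invariant under deck transformations. In \eqref{eq:star} we divided by $dx_1\wedge\dots\wedge dx_r$, which transforms by the sign character. So the image of $\mu^*$ and $F^\sgn$ agree after inverting $\Delta$. Both are direct summands of the torsion-free $Z$-module $F$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Consider the composite $K\to\wt K\simeq L\to L^\sgn$, where the last map is the projection. Its cone is bounded below. By the graded Nakayama lemma, it is enough to show that the composite becomes a quasi-isomorphism after applying $\ot^L_{\CC[t]}\CC$.

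Lemma \ref{lem:formal} gives
\[
F\cong H^*(L/tL)=O\ot\Tor^P_*(H,\CC).
\]
The action of $W$ on $L$ thus defines a second action on $F$, which preserves the $\Tor$-degree. We compare it with the geometric action.

Compute $F$ from the Koszul complex $Q\ot\Lambda\h^*$, filtered by exterior degree. By Lemma \ref{lem:formal}, the spectral sequence has $E^1=O\ot H\ot\Lambda\h^*$ and degenerates at $E^2$. The filtration it induces on $F$ is the increasing filtration by $\Tor$-degree. Over $\h^*_\reg$ this is the spectral sequence of a $W$-equivariant filtered complex of sheaves, and $W$ acts on $E^1$ diagonally.

Hence the geometric action preserves the filtration of $F$, and it agrees with the second action on the associated graded module. The projection from the sign component of the geometric action to that of the second action is therefore filtered, and its associated graded map is the identity. So it is an isomorphism. By Lemma \ref{lem:trace}, this is what we had to prove.
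\end{proof}

\subsection{End of the proof of Theorems \ref{thm:hom} and \ref{thm:coho}}

The complex $L^\sgn$ is free as a graded $Z[t]$-module. By Proposition \ref{prop:red} and Theorem \ref{thm:K}, we have to compute $L^\sgn\ot_Z\CC_\lambda$ and $L^\sgn\ot_{Z[t]}\CC_\lambda[u]$.

The $W$-algebra $O\ot_Z\CC_\lambda$ is induced from the $W_\lambda$-algebra $\Co$. By Frobenius reciprocity, \eqref{eq:etale} and a linear change of the $t_i$,
\[
L^\sgn\ot_Z\CC_\lambda\cong(\Co\ot\Lambda\h^*\ot H)^\sgn[t_1,\dots,t_r],\qquad Dv=c(v)-\sum_kt_k\partial_v\varphi_k,
\]
where now $\sgn$ refers to $W_\lambda$. Let $v_{d+1},\dots,v_r$ be the basis of $(\h^*)^{W_\lambda}$ dual to $\varphi_{d+1},\dots,\varphi_r$. These vectors are invariant, and $Dv_k=c(v_k)-t_k$. So for each $k>d$ the complex is the cone of $c(v_k)-t_k$, acting on the part which does not involve $v_k$.

In cohomology this map is injective, and its cokernel is the part involving neither $v_k$ nor $t_k$. Removing these $r-d$ pairs of variables gives Theorem \ref{thm:coho}.

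In homology the map is $c(v_k)-\partial/\partial u_k$. It is surjective, and its kernel is $\exp(c(v_k)u_k)$ times the part involving neither $v_k$ nor $u_k$. Removing each pair now lowers degrees by one. Since $N-(r-d)=2m+d$, we get Theorem \ref{thm:hom}. \qed

\medskip

We record two further consequences of Theorem \ref{thm:K}. First,
\begin{equation}\label{eq:tor}
\HH^n(A_\lambda)\cong\bigoplus_j\Tor^Z_{2j-n}(M^{2j},\CC_\lambda).
\end{equation}
Second, $H^0(K)\cong M^0=O^\sgn$ is free of rank one over $Z$. A generator divides $1$ in $\CC[S]$, so $H^0(K)=Z\cdot1$.

\section{Applications}\label{sect:apps}

\subsection{Duality}

It was observed in \cite{FSS} that Van den Bergh duality fails for a generalized Weyl algebra whose defining polynomial has a multiple root. The general statement is the following.

\begin{coro}
Let $\g$ be simple and let $e$ be non-regular. The following are equivalent:
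\begin{enumerate}
\item $\lambda$ is regular;
\item $\HH_n(A_\lambda)\cong\HH^{2m-n}(A_\lambda)$ for all $n\in\mathbb Z$;
\item $\HH^*(A_\lambda)$ is finite dimensional.
\end{enumerate}
\end{coro}

\begin{proof}
The main theorems give $1\Rightarrow2\Rightarrow3$. Assume 3. By \eqref{eq:tor}, $M^{2j}\ot_Z\CC_\lambda=0$ for large $j$. Since $M$ is finitely generated over $Z[t]$, all the $M^{2j}$ with $j$ large vanish on a common neighbourhood of $\lambda$. So 3 holds on this neighbourhood. If $\lambda$ were singular, the neighbourhood would contain a point with $d=1$. It thus suffices to show that 3 fails when $d=1$.

In that case write $V=\CC v$, with dual coordinate $x$ and $\varphi_1=x^2/2$. Let $H^-$ be the sign component of $H$. Since $\B_e$ is projective of positive dimension, $c\neq0$. Since $\h^*$ is irreducible, $c$ is injective, and so $H^-\neq0$. Choose $0\neq y\in H^-$ with $c(v)^2y=0$. The elements
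\[
t^k\bigl(t\,x\ot v\ot y+1\ot v\ot c(v)y\bigr),\qquad k\geq0,
\]
are linearly independent cocycles of $X_\lambda[t]$. They have top exterior degree, where there are no nonzero coboundaries.
\end{proof}

\subsection{Primitive quotients of $U(\g)$}

Let $T_\lambda\subset T$ be the subtorus whose Lie algebra is the annihilator of $V$. It is the connected centre of the Levi subgroup with Weyl group $W_\lambda$.

\begin{teo}\label{thm:U}
For every $\lambda$ there is an isomorphism of graded algebras
\[
\HH^*(U_\lambda)\cong H^*(G/T_\lambda,\CC)\ot\CC[t_1,\dots,t_d],\qquad\deg t_i=2,
\]
and $\HH_n(U_\lambda)$ is isomorphic to the dual of $\HH^n(U_\lambda)$.
\end{teo}

For regular $\lambda$ the right hand side is $H^*(G/T)$, and we recover \cite{So}. For $\lambda=0$ it is $H^*(G)[t_1,\dots,t_r]$.

\begin{proof}
Here $H$ is the quotient of $P$ by the basic invariants $\theta_1,\dots,\theta_r\in P^W$. Their images $g_1,\dots,g_r$ in $O[t]$ lie in $Z[t]$. They have the same zero set as the image of $\h^*$, so they form a regular sequence. Since $O^\sgn$ is free of rank one over $Z$, we have $M\cong Z[t]/(g_1,\dots,g_r)$, and the class of $1\in K$ is a generator.

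Choose elements $\xi_i\in K$ with coboundary $g_i$. They define a quasi-isomorphism of commutative dg algebras $Z[t]\ot\Lambda(\xi_1,\dots,\xi_r)\to K$. By Proposition \ref{prop:red}, $\HH^*(U_\lambda)$ is the cohomology algebra of $\CC[t]\ot\Lambda(\xi)$ with differential $\xi_i\mapsto g_i(\lambda,t)$.

The map $v\mapsto\sum_it_i\partial_vp_i(\lambda)$ embeds $\h^*/V=(\operatorname{Lie}T_\lambda)^*$ in the span of the $t_i$. So this dg algebra is the tensor product of a polynomial ring in $d$ variables with
\[
\bigl(\CC[\operatorname{Lie}T_\lambda]\ot\Lambda(\xi),\ \xi_i\mapsto\theta_i|_{\operatorname{Lie}T_\lambda}\bigr).
\]
The latter is H.~Cartan's model for the homogeneous space $G/T_\lambda$.

Homology is computed by $\CC[u]\ot\Lambda(\xi)$. By self-duality of Koszul complexes, this is the graded dual of $\CC[t]\ot\Lambda(\xi)$, shifted by $\sum_i\deg\xi_i=\dim\g=N$.
\end{proof}

\subsection{Kleinian singularities and generalized Weyl algebras}

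\begin{teo}\label{thm:klein}
Let $\g$ be simple of type $A_r$, $D_r$ or $E_r$, and let $e$ be subregular. The dimensions of the Hochschild groups of $A_\lambda$ are as follows:
\[
\begin{array}{||c||c|c||c|c||}
\hline
n&\HH_n,\ d=0&\HH_n,\ d\geq1&\HH^n,\ d=0&\HH^n,\ d\geq1\\
\hline\hline
0&r&r&1&1\\ \hline
1&0&d-1&0&0\\ \hline
2&1&d&r&r\\ \hline
\geq3&0&d&0&d\\ \hline
\end{array}
\]
\end{teo}

By Example 3, this covers all filtered quantizations of Kleinian singularities. In Example 2 we have $r=\deg a-1$ and $d=\deg\gcd(a,a')$, so type $A$ gives the two main theorems of \cite{FSS} for $\deg a\geq2$.

\begin{proof}
We use the following facts from \cite{Sl}. We have $m=1$, and $c:\h^*\to H^2$ is an isomorphism. If $p_r$ is the invariant of highest degree, there are homogeneous coordinates $(x,y,z,p_1,\dots,p_{r-1})$ on $S$ such that $\phi:=p_r$ restricts to the equation of the Kleinian singularity on $p_1=\dots=p_{r-1}=0$. The singular points of the fibre of $S$ over $\lambda$ are Kleinian, and their types are those of the irreducible factors of $W_\lambda$.

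Let $J=\CC[S]/(\phi_x,\phi_y,\phi_z)$. The sequence $\phi_x,\phi_y,\phi_z,p_1,\dots,p_{r-1}$ is regular, so $J$ is free of finite rank over $\CC[p_1,\dots,p_{r-1}]$. Thus $J$ has a resolution of length one by free $Z$-modules of the same rank. Also, $J\ot_Z\CC_\lambda$ is the sum of the Tjurina algebras of the singular points of the fibre. It follows that $\Tor_0^Z(J,\CC_\lambda)$ and $\Tor_1^Z(J,\CC_\lambda)$ both have dimension $d$, and that the higher groups vanish.

\emph{Cohomology.} From the definition of $M$ we see that $M^0\cong Z$ and $M^2\cong Z^r$. To find the other components, filter $K$ so that the first differential is $\sum_it_i\iota_{dp_i}$. This is the Koszul differential of the elements
\[
t_i+t_r\,\partial\phi/\partial p_i\quad(i<r),\qquad t_r\phi_x,\quad t_r\phi_y,\quad t_r\phi_z
\]
of $\CC[S][t]$. The first $r-1$ elements eliminate $t_1,\dots,t_{r-1}$. Since $\phi_x,\phi_y,\phi_z$ is a regular sequence, the remaining cohomology in total degrees at least $3$ is $\bigoplus_{j\geq2}Jt_r^j$. No further differential affects these terms. So $M^{2j}\cong Jt_r^j$ for $j\geq2$, and \eqref{eq:tor} gives the last two columns.

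\emph{Homology.} Let $R\Gamma_{(t)}$ denote local cohomology with respect to $(t_1,\dots,t_r)$. We have $\CC[u]\simeq R\Gamma_{(t)}\CC[t][-r]$. Since $N=r+2$, it follows that
\[
\HH_n(A_\lambda)\cong H^{2-n}(R\Gamma_{(t)}M\ot^L_Z\CC_\lambda).
\]
The module $M/t_rM$ is bounded, so $R\Gamma_{(t)}M=R\Gamma_{(t_r)}M$. This is the fibre of the map $M\to M[t_r^{-1}]=J[t_r^{\pm1}]$. We obtain a long exact sequence
\[
\cdots\to\HH_{2-n}(A_\lambda)\to\HH^n(A_\lambda)\to\widehat H^n\to\HH_{1-n}(A_\lambda)\to\cdots
\]
in which $\widehat H^n=H^n(J[t_r^{\pm1}]\ot^L_Z\CC_\lambda)$ has dimension $d$ for every $n\in\mathbb Z$. It gives $\HH_n\cong\widehat H^{1-n}$ for $n\geq3$, and the exact sequences
\begin{align*}
&0\to\widehat H^1\to\HH_0\to\HH^2\to\widehat H^2\to0,\\
&0\to\widehat H^{-1}\to\HH_2\to\HH^0\to\widehat H^0\to\HH_1\to0.
\end{align*}
The map $\HH^0=\CC\to\widehat H^0=J\ot_Z\CC_\lambda$ sends $1$ to $1$, so it is injective when $d\geq1$. The first two columns follow.
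\end{proof}

\subsection{Invariants under finite group actions}

The computation of invariants in \cite[\S4]{FSS} assumes that the algebra is simple and that each element of the group is conjugate to a diagonal automorphism. For automorphisms preserving the filtration, neither assumption is needed to find the shape of the answer.

\begin{coro}
Let $\mathcal A$ be a filtered quantization of a Kleinian singularity $\CC^2/\Gamma_0$, for instance a generalized Weyl algebra as in Example 2. Let $\Sigma$ be a finite group of filtered automorphisms of $\mathcal A$, and let $\Gamma\subset SL_2(\CC)$ be the group of all lifts to $\CC^2$ of the induced automorphisms of $\CC^2/\Gamma_0$. Then the Hochschild (co)homology of $\mathcal A^\Sigma$ is given by the table of Theorem \ref{thm:klein}, where $r+1$ is the number of conjugacy classes of $\Gamma$, for some $d$ with $0\leq d\leq r$.
\end{coro}

\begin{proof}
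A graded Poisson automorphism of $\CC^2/\Gamma_0$ lifts to the simply connected cover $\CC^2\setminus\{0\}$ of the smooth locus. The lift commutes with dilations and preserves the symplectic form, so it lies in $SL_2(\CC)$. Thus $\Gamma$ is finite, and $\mathcal A^\Sigma$ is a filtered quantization of $\CC^2/\Gamma$. By the McKay correspondence, the rank of the associated Lie algebra is the stated $r$. Now apply Example 3 and Theorem \ref{thm:klein}.
\end{proof}

\end{document}
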